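\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Fitting Distances by Tree Metrics within a Constant Factor\\ by Average Linkage on the LP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given positive distances between all pairs of a set $S$, the numerical taxonomy problem asks for a tree metric, or an ultrametric, that reproduces them as well as possible. Cohen-Addad, Das, Kipouridis, Parotsidis and Thorup [2021] proved that the total error can be minimized within a constant factor in deterministic polynomial time. We give a short, self-contained proof of their theorem. The algorithm solves the standard LP and then, level by level, merges any two clusters whose average LP distance is at most $1/10$. The analysis of this rounding takes about a page and uses only the triangle inequality, averaging and induction.

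The approximation factors are $19$ for ultrametrics and $60$ for tree metrics. The best previous factors that we know of, from An, Kao, Lee and Lee [2025], are about $25.8$ and $77.4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

One of the oldest ways of computing a taxonomy is \emph{average linkage}, which goes back to Sokal and Michener in 1958~\cite{SM58}. Each species starts in a group of its own, and groups that are close on average are joined. In 1967, Cavalli-Sforza and Edwards~\cite{CE67} cast the task as an optimization problem, in which a weighted tree is judged by how well its path lengths match the measured distances. Farris~\cite{Far72} proposed measuring the match by the sum of the errors.

For this objective, a constant factor approximation was found only in 2021~\cite{CDKPT}, through a rounding procedure with several stages for a linear program (LP). We show that average linkage is all the rounding one needs, provided that it is run on the distances of the LP rather than on those of the input.

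\subsection{Tree fitting (Numerical Taxonomy Problem)}

Let $S$ be a set of $n$ species. A \emph{tree metric} is given by a tree $T$ with positive edge weights that has the species among its vertices. We write $T(i,j)$ for the length of the path from $i$ to $j$. It is an \emph{ultrametric} if the species are the leaves and are all at the same distance from a root. For functions $f,g$ on pairs, let $\|f-g\|_1=\sum_{\{i,j\}\in\binom S2}|f(i,j)-g(i,j)|$.\smallskip

\noindent{\bf Problem:} $L_1$-fitting tree (ultra) metrics.\\
{\bf Input:} A function $\calD:\binom S2\to\R_{>0}$, with values given as rationals.\\
{\bf Desired output:} A tree metric (ultrametric) $T$ on $S$ minimizing $\|T-\calD\|_1$.

\subsection{Our result}

We prove the main theorem of \cite{CDKPT} in full, with explicit constants.

\begin{theorem}\label{thm:main}
There are deterministic polynomial time algorithms that approximate $L_1$-fitting ultrametrics within a factor $19$, and $L_1$-fitting tree metrics within a factor $60$.
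\end{theorem}

The only outside result used is that linear programs can be solved in deterministic polynomial time~\cite{Kha79}.

\subsection{History of $L_1$ tree fitting}

Both problems are NP-hard~\cite{Day87}, and indeed APX-hard (see \cite{CDKPT}). Agarwala et al.~\cite{ABFPT} reduced tree metrics to a restricted kind of ultrametrics at the price of a factor $3$, and \cite{CDKPT} removed the restriction. For ultrametrics, the work of Harb, Kannan and McGregor~\cite{HKM} and of Ailon and Charikar~\cite{AC} treats each distance threshold as a correlation clustering problem. Ailon and Charikar rounded the resulting LP top-down by region growing and obtained a factor $O((\log n)(\log\log n))$.

Cohen-Addad et al.~\cite{CDKPT} reached a constant factor by working bottom-up. They first run a correlation clustering algorithm on each level. They then solve an LP for making the resulting partitions agree, and use it to trim or discard clusters. Finally they assemble a hierarchy in which every node has a core and an extension, and they control the sizes of these sets by an induction over the forest.

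The closest work to ours, and the simplest earlier proof that we know, is by An, Kao, Lee and Lee~\cite{AKLL}. They round the LP of \cite{AC} directly and get a factor $25.7846$, hence about $77.4$ for tree metrics. Their proof has four ingredients:
\begin{itemize}
\item a property of optimal LP solutions, which pays for the non-edges of LP distance below $1$;
\item a procedure that cuts each level into pre-clusters of diameter below $1/3$;
\item a bottom-up merging rule that keeps a core for each cluster, and tests how the cluster and its core meet a pre-cluster;
\item cardinality bounds for the non-core parts of clusters.
\end{itemize}
From these two papers we keep the plan of merging bottom-up under the guidance of the LP and comparing with the LP cost. We need none of the four ingredients. Our algorithm maintains only a partition, and it rounds any feasible LP solution.

\subsection{Other related work}

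For a single level, Charikar, Guruswami and Wirth~\cite{CGW} already used an average LP distance to decide whether to accept a ball as a cluster. Average linkage on the input itself has guarantees for objectives of a different kind~\cite{MW,CKMM}. Yim and Gilbert~\cite{YG} also merge bottom-up on the input. They bound the $L_1$ error by the total violation of the ultrametric inequality over all triples, rather than by the optimum.

\subsection{Techniques}

Figure~\ref{fig:roadmap} shows the steps of the proof. Steps (A) and (B) follow known reductions, which we prove in short forms. The new part is (C).

\begin{figure}[ht]
\begin{align}
\text{TreeMetric}&\le 3\,(\text{UltraMetric}+1) &&\text{Section~\ref{sec:tree}}\tag{A}\\
\text{UltraMetric}&\le \text{LP-Rounding} &&\text{Section~\ref{sec:ultra}}\tag{B}\\
\text{LP-Rounding}&\le 19 &&\text{Sections~\ref{sec:algo} and \ref{sec:analysis}}\tag{C}
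\end{align}
\caption{Roadmap. Each name stands for the factor that we obtain for that task.}\label{fig:roadmap}
\end{figure}

\subsubsection{Hierarchical correlation clustering}

As in \cite{CDKPT}, we solve a more general problem.\smallskip

\noindent{\bf Problem:} Hierarchical Correlation Clustering.\\
{\bf Input:} Weights $\delta^{(1)},\dots,\delta^{(\ell)}>0$ and edge sets $E^{(1)},\dots,E^{(\ell)}\subseteq\binom S2$.\\
{\bf Desired output:} Partitions $P^{(1)},\dots,P^{(\ell)}$ of $S$, each refining the next, that minimize
\[\sum_{t=1}^\ell\delta^{(t)}\|y^{(t)}-e^{(t)}\|_1 .\]
Here $e^{(t)}(i,j)$ is $0$ if $\{i,j\}\in E^{(t)}$ and $1$ otherwise, and $y^{(t)}(i,j)$ is $0$ if $i$ and $j$ share a part of $P^{(t)}$ and $1$ otherwise.

\subsubsection{High-level algorithm and analysis}

The LP gives each level $t$ a distance function $x^{(t)}$ with values in $[0,1]$, and these distances can only shrink as $t$ grows. We merge two clusters as soon as their average distance is at most $1/10$. Because distances shrink, every merge made at a lower level would also be allowed at the current one. So each $P^{(t)}$ is a possible outcome of average linkage on $x^{(t)}$ alone, and we can analyze one level at a time.

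Whatever the edge set, the LP pays at least $\min\{x,1-x\}$ for a pair at distance $x$. The danger is therefore a pair of clusters between which the distances are a mixture of values near $0$ and values near $1$. We would make many mistakes there while the LP might pay almost nothing. Lemma~\ref{lem:key} rules this out by a stopping argument. Suppose that the average distance between two clusters is small, and undo the merges one at a time. Each step changes the average by at most $1/10$, so it cannot jump over the window $[2/5,1/2]$. If it lands in the window, then the distances are concentrated around it, and the LP pays a constant per pair. Otherwise we arrive at single pairs of distance at most $1/2$, where the LP pays at least the distance. A large average is handled symmetrically.

\subsection{Organization of the paper}

Section~\ref{sec:lp} states the LP, Section~\ref{sec:algo} gives the rounding, and Section~\ref{sec:analysis} analyzes it. Sections~\ref{sec:ultra} and~\ref{sec:tree} derive the two parts of Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} concludes.

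\section{LP definitions for Hierarchical Correlation Clustering}\label{sec:lp}

We use the relaxation of Ailon and Charikar~\cite{AC}, in the generality of \cite{CDKPT}.

\begin{definition}[LP relaxation]
There is a variable $x^{(t)}(i,j)=x^{(t)}(j,i)\in[0,1]$ for each level $t$ and each pair of distinct species, and we set $x^{(t)}(i,i)=0$. We minimize $\sum_{t=1}^\ell\delta^{(t)}\|x^{(t)}-e^{(t)}\|_1$ subject to
\begin{align}
x^{(t)}(i,j)&\le x^{(t)}(i,k)+x^{(t)}(k,j) && i,j,k\in S,\ 1\le t\le \ell,\label{eq:triangle}\\
x^{(t+1)}(i,j)&\le x^{(t)}(i,j) && i,j\in S,\ 1\le t<\ell.\label{eq:monotone}
\end{align}
\end{definition}

The objective is linear, since $|x^{(t)}(i,j)-e^{(t)}(i,j)|$ is $x^{(t)}(i,j)$ for an edge and $1-x^{(t)}(i,j)$ for a non-edge. The functions $y^{(t)}$ of any hierarchy of partitions are feasible, so this is a relaxation.

For a function $f$ on $S\times S$ and nonempty sets $A,B\subseteq S$, not necessarily disjoint, we write
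\[f(A,B)=\frac1{|A||B|}\sum_{a\in A}\sum_{b\in B}f(a,b)\]
for the average of $f$ over $A\times B$. Terms with $a=b$ are included.

\section{Constant approximation algorithm for Hierarchical Correlation Clustering}\label{sec:algo}

We solve the LP and pass the solution to Algorithm~\ref{alg:linkage}.

\begin{algorithm}[ht]
\caption{Average-Linkage}\label{alg:linkage}
\textbf{Input} A feasible LP solution $x^{(1)},\dots,x^{(\ell)}$\\
\textbf{Returns} Partitions $P^{(1)},\dots,P^{(\ell)}$ of $S$, each refining the next
\begin{algorithmic}[1]
\State $P\gets\{\{i\}\mid i\in S\}$
\For{$t\gets1,\dots,\ell$}
  \While{there are distinct $A,B\in P$ with $x^{(t)}(A,B)\le 1/10$}
     \State replace $A$ and $B$ in $P$ by $A\cup B$
  \EndWhile
  \State $P^{(t)}\gets P$
\EndFor
\State \Return $P^{(1)},\dots,P^{(\ell)}$
\end{algorithmic}
\end{algorithm}

The eligible pair may be chosen by any fixed rule. There are fewer than $n$ merges in total, so the running time is polynomial. Parts are never split, so each partition refines the next.

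\begin{theorem}\label{thm:hcc}
For every feasible LP solution and every level $t$, the output of Algorithm~\ref{alg:linkage} satisfies
\[\|y^{(t)}-e^{(t)}\|_1\le 19\,\|x^{(t)}-e^{(t)}\|_1 .\]
In particular, the LP has integrality gap at most $19$, and Hierarchical Correlation Clustering has a deterministic polynomial time $19$-approximation.
\end{theorem}

\section{Analysis of the Hierarchical Correlation Clustering algorithm}\label{sec:analysis}

\subsection{Terminology}

Fix a level $t$, and write $x,y,e$ for $x^{(t)},y^{(t)},e^{(t)}$, with $y(i,i)=0$. Define
\[m(i,j)=\min\{x(i,j),\,1-x(i,j)\}.\]
A \emph{cluster} is any set that belongs to $P$ at some moment up to the end of iteration $t$. A cluster that is not a singleton was made from two disjoint clusters $A_1,A_2$, its \emph{children}, in some iteration $s\le t$. By \eqref{eq:monotone},
\begin{equation}\label{eq:children}
x(A_1,A_2)\le x^{(s)}(A_1,A_2)\le \tfrac1{10}.
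\end{equation}
This is the only place where the other levels enter the analysis.

\subsection{Average-Linkage results (Algorithm~\ref{alg:linkage})}

We first observe that clusters are small on average.

\begin{lemma}\label{lem:small}
Every cluster $A$ has $x(A,A)\le 1/10$.
\end{lemma}
\begin{proof}
For a singleton, $x(A,A)=0$. Otherwise $x(A,A)$ is a convex combination of $x(A_1,A_1)$, $x(A_2,A_2)$ and $x(A_1,A_2)$, where $A_1,A_2$ are the children of $A$. The first two are at most $1/10$ by induction, and the third by \eqref{eq:children}.
\end{proof}

The main lemma says that if the average distance between two clusters is far from $0$ and $1$, then so are the individual distances, on average.

\begin{lemma}\label{lem:key}
For any two clusters $A$ and $B$, possibly equal,
\[\min\{x(A,B),\,1-x(A,B)\}\le 2\,m(A,B).\]
\end{lemma}
\begin{proof}
Let $f$ be either of the functions $x$ and $1-x$. In both cases $m=\min\{f,1-f\}$ pointwise, and by \eqref{eq:triangle},
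\begin{equation}\label{eq:lipschitz}
|f(a,b)-f(a',b')|\le x(a,a')+x(b,b')\qquad\text{for all }a,a',b,b'\in S.
\end{equation}
It suffices to prove, for all clusters $A,B$, that
\begin{equation}\label{eq:claim}
f(A,B)\le\tfrac12\quad\Longrightarrow\quad f(A,B)\le 2\,m(A,B).
\end{equation}
We use induction on $|A|+|B|$. Let $\mu=f(A,B)\le1/2$. If $A$ and $B$ are both singletons, then $m(A,B)=\mu$ and we are done. Otherwise, by symmetry, we may assume that $A$ has children $A_1,A_2$.

\emph{Case $\mu\ge 2/5$.} Since $1-\mu\ge\mu$, both $f(a,b)$ and $1-f(a,b)$ are at least $\mu-|f(a,b)-\mu|$. Averaging \eqref{eq:lipschitz} over $a'\in A$ and $b'\in B$ bounds $|f(a,b)-\mu|$, and gives
\[m(a,b)\ \ge\ \mu-|f(a,b)-\mu|\ \ge\ \mu-x(\{a\},A)-x(\{b\},B).\]
Now average over $a\in A$ and $b\in B$. By Lemma~\ref{lem:small},
\[m(A,B)\ \ge\ \mu-x(A,A)-x(B,B)\ \ge\ \mu-\tfrac15\ \ge\ \mu/2 .\]

\emph{Case $\mu<2/5$.} Averaging \eqref{eq:lipschitz} over $a\in A_1$, $a'\in A_2$ and $b=b'\in B$, we get from \eqref{eq:children} that
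\[|f(A_1,B)-f(A_2,B)|\le x(A_1,A_2)\le\tfrac1{10}.\]
The number $\mu$ lies between $f(A_1,B)$ and $f(A_2,B)$, so both are at most $\mu+1/10<1/2$. By induction, $f(A_k,B)\le2\,m(A_k,B)$ for $k=1,2$. Adding these two inequalities with weights $|A_k|/|A|$ gives \eqref{eq:claim}.
\end{proof}

\subsection{Approximation factor}

\begin{proof}[Proof of Theorem~\ref{thm:hcc}]
Let $g(i,j)=|y(i,j)-x(i,j)|$. Take parts $A,B\in P^{(t)}$, and let $\mu=x(A,B)$.
\begin{itemize}
\item If $A=B$, then $g(A,B)=\mu$, and $\mu\le1/10$ by Lemma~\ref{lem:small}.
\item If $A\ne B$, then $g(A,B)=1-\mu$, and $\mu>1/10$ because the while loop has ended.
\end{itemize}
In both cases $g(A,B)\le9\min\{\mu,1-\mu\}$, so $g(A,B)\le18\,m(A,B)$ by Lemma~\ref{lem:key}. Multiply by $|A||B|$ and sum over all ordered pairs of parts. Each pair of distinct species is counted twice, and $g$ and $m$ vanish on the diagonal. Hence
\[\|y-x\|_1\ \le\ 18\sum_{\{i,j\}\in\binom S2}m(i,j)\ \le\ 18\,\|x-e\|_1,\]
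where the last step holds because $e$ takes values in $\{0,1\}$. Therefore
\[\|y-e\|_1\le\|y-x\|_1+\|x-e\|_1\le19\,\|x-e\|_1.\]
For the last sentence of the theorem, take an optimal LP solution and sum over the levels with weights $\delta^{(t)}$.
\end{proof}

\section{From $L_1$-fitting ultrametrics to hierarchical correlation clustering}\label{sec:ultra}

This is the threshold reduction of \cite{HKM,AC}. We allow inputs of any sign, which will be convenient for tree metrics. Call $U:\binom S2\to\R$ a \emph{signed ultrametric} if
\[U(i,j)\le\max\{U(i,k),U(k,j)\}\qquad\text{for all distinct }i,j,k.\]
Every ultrametric is a signed ultrametric.

\begin{lemma}\label{lem:ultra}
Given $\calD:\binom S2\to\mathbb Q$, we can find in deterministic polynomial time a signed ultrametric $U$ such that $\|U-\calD\|_1\le19\,\|U^*-\calD\|_1$ for every signed ultrametric $U^*$. If $\calD$ is positive, then $U$ is an ultrametric, and we can also find its tree.
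\end{lemma}
\begin{proof}
For a function $V$ on pairs and $s\in\R$, let $V_{>s}$ be the indicator function of the pairs with $V(i,j)>s$. Then
\begin{equation}\label{eq:layers}
\|V-\calD\|_1=\int_{\R}\|V_{>s}-\calD_{>s}\|_1\,ds .
\end{equation}
Let $D^{(1)}<\dots<D^{(\ell+1)}$ be the values taken by $\calD$. For $1\le t\le\ell$, let $J^{(t)}=[D^{(t)},D^{(t+1)})$, let $\delta^{(t)}$ be the length of $J^{(t)}$, and let $E^{(t)}$ consist of the pairs with $\calD(i,j)\le D^{(t)}$. Thus $\calD_{>s}=e^{(t)}$ for $s\in J^{(t)}$.

Solve the LP of this instance, run Algorithm~\ref{alg:linkage}, and put $P^{(\ell+1)}=\{S\}$. Define $U(i,j)=D^{(t)}$, where $t$ is the first level at which $i$ and $j$ share a part. This is a signed ultrametric because the partitions are nested. We have $U_{>s}=y^{(t)}$ for $s\in J^{(t)}$, and $U_{>s}=\calD_{>s}$ for $s$ outside these intervals. By \eqref{eq:layers} and Theorem~\ref{thm:hcc}, $\|U-\calD\|_1=\sum_t\delta^{(t)}\|y^{(t)}-e^{(t)}\|_1$ is at most $19$ times the LP optimum.

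It remains to bound the LP optimum by $\|U^*-\calD\|_1$. Each $U^*_{>s}$ satisfies the triangle inequality, and $U^*_{>s}$ is nonincreasing in $s$. So the averages $z^{(t)}=\frac1{\delta^{(t)}}\int_{J^{(t)}}U^*_{>s}\,ds$ form a feasible LP solution. Since the objective is linear, their cost is
\[\sum_{t=1}^\ell\int_{J^{(t)}}\|U^*_{>s}-\calD_{>s}\|_1\,ds\ \le\ \|U^*-\calD\|_1 .\]

Finally, suppose that $\calD$ is positive. Place the species at height $0$, and a node for each part of $P^{(t)}$ at height $D^{(t)}/2$. Join each node to the part containing it on the next level, by an edge whose weight is the difference in height. This tree realizes $U$.
\end{proof}

This proves (B), and the ultrametric part of Theorem~\ref{thm:main}.

\section{Tree metric to ultrametric}\label{sec:tree}

We follow the idea of Agarwala et al.~\cite{ABFPT}, which is to guess a root species and fit the distances to it exactly. Truncating an unrestricted ultrametric, and afterwards removing zero distances, are ideas from \cite{CDKPT}. Our version is shorter because it settles for $3(19+1)=60$. The reduction as stated in \cite{CDKPT} would give $57+o(1)$.

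We assume $n\ge3$, since smaller inputs can be fitted exactly. A \emph{tree pseudometric} is defined like a tree metric, except that edges of weight $0$ are allowed.

\subsection{Tree pseudometric to ultrametric}

We start with the classical construction of a rooted tree from the depths of its branching points.

\begin{lemma}\label{lem:build}
Let $r\in S$ and $S'=S\setminus\{r\}$. Suppose that we are given numbers $h_i>0$ for $i\in S'$, and a function $G$ on $\binom{S'}2$ such that, for distinct $i,j,k\in S'$,
\[0\le G(i,j)\le\min\{h_i,h_j\}\qquad\text{and}\qquad G(i,j)\ge\min\{G(i,k),G(k,j)\}.\]
In polynomial time we can build a tree pseudometric $T$ with $T(r,i)=h_i$ and $T(i,j)=h_i+h_j-2G(i,j)$ for all distinct $i,j\in S'$.
\end{lemma}
\begin{proof}
We insert the species of $S'$ one at a time into a tree rooted at $r$. We maintain that each inserted $i$ has depth $h_i$, and that the root paths of inserted $i,k$ have a common prefix of length exactly $G(i,k)$.

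The first species is joined directly to $r$. To insert a later species $i$, choose an inserted $j$ that maximizes $G(i,j)$. Attach $i$ by an edge of weight $h_i-G(i,j)$ to the point of depth $G(i,j)$ on the root path of $j$, subdividing an edge if necessary. For any other inserted $k$, the root paths of $i$ and $k$ now share length $\min\{G(i,j),G(j,k)\}$. This is at most $G(i,k)$ by assumption. It is also at least $G(i,k)$, because $G(i,j)\ge G(i,k)$ by the choice of $j$, and hence $G(j,k)\ge\min\{G(j,i),G(i,k)\}=G(i,k)$.
\end{proof}

\begin{lemma}\label{lem:pseudo}
Given a positive $\calD$, we can find in deterministic polynomial time a tree pseudometric $T$ such that $\|T-\calD\|_1\le60(1-1/n)\,\|T^*-\calD\|_1$ for every tree metric $T^*$.
\end{lemma}
\begin{proof}
We build a tree $T_r$ for each $r\in S$ and return the one with the smallest error. Let $S'=S\setminus\{r\}$ and $h_i=\calD(r,i)$. Apply Lemma~\ref{lem:ultra} on $S'$ to
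\[\calD'(i,j)=\calD(i,j)-h_i-h_j,\]
and let $U$ be the result. Put
\[W(i,j)=\max\{0,-U(i,j)/2\}\qquad\text{and}\qquad G(i,j)=\min\{h_i,h_j,W(i,j)\}.\]
Since $U$ is a signed ultrametric, $W(i,j)\ge\min\{W(i,k),W(k,j)\}$. So each of $h_i$, $h_j$ and $W(i,j)$ is at least $\min\{G(i,k),G(k,j)\}$, and Lemma~\ref{lem:build} gives a tree $T_r$. This tree has no error on pairs containing $r$. For $i,j\in S'$, the distance $T_r(i,j)$ is the point of the interval
\[I_{ij}=\big[\,|h_i-h_j|,\ h_i+h_j\,\big]\]
that is nearest to $h_i+h_j+U(i,j)$.

Now fix $T^*$. Let $\eps_{ij}=|T^*(i,j)-\calD(i,j)|$ and $\eps=\|T^*-\calD\|_1$. By averaging, some $r$ has $\sum_{i\ne r}\eps_{ri}\le2\eps/n$, and we analyze $T_r$ for this $r$. With $\eta_{ij}=\eps_{ij}+\eps_{ri}+\eps_{rj}$, we have
\[H:=\sum_{\{i,j\}\in\binom{S'}2}\eta_{ij}\ \le\ \eps+(n-2)\frac{2\eps}n\ \le\ 3(1-1/n)\,\eps .\]
We make two observations.
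\begin{itemize}
\item The function $U^*(i,j)=T^*(i,j)-T^*(r,i)-T^*(r,j)$ is $-2$ times the depth of the lowest common ancestor of $i$ and $j$ when $T^*$ is rooted at $r$. It is thus a signed ultrametric on $S'$, and $|U^*(i,j)-\calD'(i,j)|\le\eta_{ij}$. Hence $\|U-\calD'\|_1\le19H$.
\item The triangle inequality in $T^*$ gives $|h_i-h_j|-\eta_{ij}\le\calD(i,j)\le h_i+h_j+\eta_{ij}$. So $\calD(i,j)$ is within $\eta_{ij}$ of $I_{ij}$.
\end{itemize}
Let $\pi$ map a real number to its nearest point in $I_{ij}$. As $\pi$ is $1$-Lipschitz,
\begin{align*}
|T_r(i,j)-\calD(i,j)|&\le\big|\pi(h_i+h_j+U(i,j))-\pi(\calD(i,j))\big|+\big|\pi(\calD(i,j))-\calD(i,j)\big|\\
&\le|U(i,j)-\calD'(i,j)|+\eta_{ij}.
\end{align*}
Summing over the pairs in $S'$ gives $\|T_r-\calD\|_1\le20H\le60(1-1/n)\,\eps$.
\end{proof}

\subsection{From tree metric to tree pseudometric}

\begin{lemma}\label{lem:positive}
Given a positive $\calD$ and a tree pseudometric $T$, we can find in polynomial time a tree metric $T'$ with $\|T'-\calD\|_1\le(1+1/n)\,\|T-\calD\|_1$.
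\end{lemma}
\begin{proof}
If no two species are at distance $0$ in $T$, contract the edges of weight $0$. The species remain distinct vertices, and no distance changes.

Otherwise $\|T-\calD\|_1\ge d$, where $d>0$ is the smallest value of $\calD$. Move each species to a new leaf, joined to its old vertex by an edge of weight $d/n^3$, and then contract the edges of weight $0$. The error grows by at most $\binom n2\cdot2d/n^3\le d/n\le\|T-\calD\|_1/n$.
\end{proof}

Since $(1+1/n)(1-1/n)\le1$, Lemmas~\ref{lem:pseudo} and~\ref{lem:positive} together give a tree metric whose error is at most $60$ times that of any tree metric. This proves (A) and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusion}\label{sec:conclusion}

Average linkage with a fixed threshold rounds the standard LP within a factor $19$, on all levels simultaneously and without looking at the weights or the edge sets. We chose the threshold $1/10$ to keep Lemma~\ref{lem:key} simple, and we do not know the true factor of the algorithm. The argument relies on all pairs of a level having the same weight. It therefore does not address the weighted problem or $L_2$-fitting, both of which are raised in \cite{CDKPT}.

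\end{document}
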